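\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\pp}{\mathbb P}
\newcommand{\mm}{\mathbb M}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\mathrm t}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[A short proof of the canonical factorization theorem]
{A short proof of the canonical factorization theorem for matrix functions}
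\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexeev and Peller proved that the error of superoptimal analytic approximation
of an admissible matrix function has a canonical factorization, that every
function with such a factorization is very badly approximable, and that the
factors are unique up to constant unitary matrices. We give a short proof of
this theorem and of its version for partial canonical factorizations. Apart
from elementary facts, it uses only the theorems of Nehari--Page and
Beurling--Lax. The main step is an identity between two quadratic forms. It
replaces the arguments based on thematic factorizations, Wiener--Hopf indices
and left invertibility in $H^\infty$.
\end{abstract}

\maketitle

\section{\bf Introduction}

Uniform approximation by analytic functions on the unit circle $\T$ is governed
by Hankel operators. Let $\Phi$ be a bounded function on $\T$ with values in the
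space $\mm_{m,n}$ of $m\times n$ matrices, which carries the operator norm. Let
$\pp_+$ and $\pp_-$ be the orthogonal projections of $L^2$ onto $H^2$ and
$H^2_-=L^2\ominus H^2$. The {\it Hankel} and {\it Toeplitz operators} with
symbol $\Phi$ act on $H^2(\C^n)$ by
$$
H_\Phi f=\pp_-\Phi f,\qquad T_\Phi f=\pp_+\Phi f.
$$
Nehari [Ne] in the scalar case and Page [Pa] in general showed that
\begin{equation}\label{NP}
\|H_\Phi\|=\min\{\|\Phi-F\|_\infty:\ F\in H^\infty(\mm_{m,n})\}.
\end{equation}
The minimizers are the {\it best approximations} of $\Phi$.

A matrix function usually has many best approximations. Young [Y] proposed to
choose among them by minimizing the remaining singular values in turn. Write
$s_j(T)$, $j\ge0$, for the distance from an operator $T$ to the operators of
rank at most $j$, and $\|T\|_\e$ for its distance to the compact operators.
Starting from $\A_{-1}(\Phi)=H^\infty(\mm_{m,n})$, put
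$$
t_j(\Phi)=\inf_{F\in\A_{j-1}(\Phi)}\ \esssup_{\zeta\in\T}
s_j\big(\Phi(\zeta)-F(\zeta)\big),\qquad j\ge0,
$$
and let $\A_j(\Phi)$ be the set on which the infimum is attained. (We do not
assume in advance that these sets are nonempty.) The $t_j(\Phi)$ are the {\it
superoptimal singular values} of $\Phi$, and the functions common to all
$\A_j(\Phi)$ are its {\it superoptimal approximations}. One calls $\Phi$ {\it
badly approximable} if $0$ is a best approximation, {\it very badly
approximable} if $0$ is a superoptimal approximation, and {\it admissible} if
every nonzero $t_j(\Phi)$ exceeds $\|H_\Phi\|_\e$.

Uniqueness of the superoptimal approximation was established by Peller and Young
[PY1] for $\Phi\in H^\infty+C$, and by Peller and Treil [PT1] for admissible
$\Phi$. Both papers split off one scalar entry at a time, which leads to
thematic factorizations. Treil [T] found another proof of uniqueness for
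$H^\infty+C$, based on matrix weights.

Alexeev and Peller [AP3] split off a whole unitary-valued block for each
distinct superoptimal singular value, and called the result a canonical
factorization. Their main theorem is the following.

\smallskip
{\it If $\Phi$ is admissible and $F$ is its superoptimal approximation, then
$\Phi-F$ has a canonical factorization. Every function with a canonical
factorization is very badly approximable, and it determines the factors up to
constant unitary matrices. If $\|H_\Phi\|_\e$ lies below only the first few
superoptimal singular values, the corresponding statements hold for partial
canonical factorizations.}
\smallskip

The difficulty lies in the block $\Psi$ that remains after the first step. One
has to know that the norm drops and that the essential norm does not grow:
\begin{equation}\label{two}
\|H_\Psi\|<\|H_\Phi\|,\qquad\|H_\Psi\|_\e\le\|H_\Phi\|_\e.
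\end{equation}
In [AP3] the first inequality depends on Wiener--Hopf factorization and on the
results of [AP2] about indices of unitary interpolants. The second is reduced,
with the help of [AP1], to its analog for thematic factorizations. That analog
and the left invertibility in $H^\infty$ of the complementing inner functions
form the core of [PT1] (\S\S5, 6 there). The later treatments in [Pe, Ch.~14]
and [PT3] also pass through thematic factorizations and this result of [PT1],
although [PT3] dispenses with Wiener--Hopf factorization.

Here both inequalities in \eqref{two} are obtained at once from the identity
\eqref{id} and a count of dimensions. The closest earlier argument is the
lifting of vectors from $\Psi$ to $\Phi$ in [PY1] and [PY2] (see [Cn, \S3] for
an account). It uses bounded analytic left inverses and an exact solution of a
Toeplitz equation. We lift pairs of vectors, and only approximately. This is
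enough because positive definiteness is an open condition, and it requires
nothing but the density of certain ranges. Quadratic forms on $H^2\oplus H^2_-$
of the kind we use are a familiar tool in Nehari's problem, see [CS].

In \S3 we construct balanced matrix functions. The main step is made in \S4. In
\S5 we split off the first block, and in \S6 we iterate. Uniqueness of the
factors is proved in \S7. These sections contain Theorems 4.1, 4.3, 4.6, 5.3,
5.5, 7.1, 7.2 and 8.1 of [AP3], and they reprove the uniqueness of the
superoptimal approximation. Other topics of [AP3], such as hereditary
properties, are not considered. The standard facts that we use besides
\eqref{NP} are collected in \S2.

\section{\bf Preliminaries}

Pointwise statements are meant almost everywhere on $\T$. Norms and inner
products of vector functions are taken in $L^2$. Blocks with no rows or no
columns are allowed and are treated as zero. Recall that $f\mapsto\bar z\bar f$
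interchanges $H^2$ and $H^2_-$.

\medskip
{\bf Singular values.} We need three consequences of the spectral theorem for a
bounded Hilbert space operator $T$. First, for $s>0$ we have $s_j(T)>s$ if and
only if $\|Tx\|^2-s^2\|x\|^2$ is positive definite on some subspace of dimension
$j+1$. Second, $s_j(T)\to\|T\|_\e$. Third, if $\|T\|_\e<\|T\|$, then the space
$E=\{x:\|Tx\|=\|T\|\,\|x\|\}$ has finite dimension $k\ge1$ and
$s_k(T)=\|T|E^\perp\|<\|T\|$.

\medskip
{\bf Maximizing vectors.} Put
$E_\Phi=\{f\in H^2(\C^n):\|H_\Phi f\|=\|H_\Phi\|\,\|f\|\}$. Suppose that
$\|H_\Phi\|=1$, $F$ is a best approximation of $\Phi$, $f\in E_\Phi$ and
$g=H_\Phi f$. Then, as in [AAK],
\begin{equation}\label{max}
(\Phi-F)f=g,\qquad(\Phi-F)^*g=f.
\end{equation}
Indeed, $\|f\|=\|\pp_-(\Phi-F)f\|\le\|(\Phi-F)f\|\le\|f\|$. This gives the first
equality. It also shows that the contraction $(\Phi-F)(\zeta)$ preserves the
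length of $f(\zeta)$, which gives the second.

\medskip
{\bf Inner and co-outer functions.} A function $A\in H^\infty(\mm_{n,r})$ is
{\it inner} if $A^*A=I_r$. The Beurling--Lax theorem (see [Ni]) states that each
closed subspace of $H^2(\C^n)$ invariant under multiplication by $z$ equals
$AH^2(\C^r)$ for some $r\le n$ and some inner $A$, which is unique up to a
constant unitary right factor.

A function $A\in H^\infty(\mm_{n,r})$ is {\it co-outer} if $A^\tr H^2(\C^n)$ is
dense in $H^2(\C^r)$, where $A^\tr$ is the transpose. Equivalently,
$A^*H^2_-(\C^n)$ is dense in $H^2_-(\C^r)$. A vector $h\in H^2$ is orthogonal to
$A^\tr H^2$ exactly when $A\bar z\bar h\in H^2$. Thus $A$ is co-outer if and
only if it sends no nonzero element of $H^2_-$ into $H^2$, that is, if and only
if for $u\in L^2(\C^r)$
\begin{equation}\label{co}
Au\in H^2\ \Rightarrow\ u\in H^2;\qquad\text{equivalently,}\qquad
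\bar Au\in H^2_-\ \Rightarrow\ u\in H^2_-.
\end{equation}

\medskip
{\bf Rank.} Let $\N$ be the field of quotients of $H^\infty$. It contains $H^2$,
and its nonzero elements are nonzero almost everywhere. By considering minors,
we see that the rank of a matrix over $\N$ equals the rank of almost all of its
values. For a set $E\subset H^2(\C^n)$ choose a basis $f_1,\dots,f_r\in E$ of
its span over $\N$ and put
$$
\rank E=r,\qquad E(\zeta)=\operatorname{span}\{f_1(\zeta),\dots,f_r(\zeta)\}.
$$
Then $\dim E(\zeta)=r$, and $f(\zeta)\in E(\zeta)$ almost everywhere for each
$f\in E$. Another choice of basis changes $E(\zeta)$ only on a null set.

\section{\bf Balanced matrix functions}

{\bf Definition.} A unitary-valued $n\times n$ function is {\it $r$-balanced} if
it has the form $(\Upsilon\ \ \ov\Theta)$, where $\Upsilon$ and $\Theta$ are
inner and co-outer and $\Upsilon$ has $r$ columns.

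\medskip
The next theorem is known, see [V], [AP3, \S3] and [PT2, \S3]. We include a proof
that treats $\Upsilon$ and $\Theta$ in the same way.

\begin{thm}\label{bal}
{\rm(i)} If $E\subset H^2(\C^n)$ has rank $r$, then there is an $r$-balanced
function $(\Upsilon\ \ \ov\Theta)$ with $\Range\Upsilon(\zeta)=E(\zeta)$.

{\rm(ii)} If $A$ is inner and co-outer, then
$AH^2=\{f\in H^2:f(\zeta)\in\Range A(\zeta)\}$. Hence the spaces
$\Range A(\zeta)$ determine $A$ up to a constant unitary right factor.
\end{thm}

\Pf (i) Let $X$ be a subspace of $\N^n$. It is the solution set of finitely many
linear equations with coefficients in $\N$. These equations survive almost
everywhere convergence and multiplication by $z$. Therefore $X\cap H^2(\C^n)$ is
closed and invariant, and so it equals $AH^2$ with $A$ inner. Clearing
denominators shows that $X\cap H^2(\C^n)$ spans $X$, so the columns of $A$ form
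a basis of $X$. If $u\in L^2$ and $Au\in H^2$, then $Au$ satisfies the equations
of $X$. Hence $Au\in AH^2$ and $u\in H^2$. By \eqref{co}, $A$ is co-outer.

Apply this to the span $X$ of $E$ to get $\Upsilon$, and to the
$(n-r)$-dimensional space $\{h\in\N^n:h^\tr f=0\text{ for all }f\in X\}$ to get
$\Theta$. Since $\Theta^\tr\Upsilon=0$, the square function
$(\Upsilon\ \ \ov\Theta)$ is unitary-valued.

(ii) If $f\in H^2$ and $f(\zeta)\in\Range A(\zeta)$, then $f=A(A^*f)$, and
$A^*f\in H^2$ by \eqref{co}. The opposite inclusion is clear, and the last
assertion follows from the Beurling--Lax theorem. \bl

\medskip
In particular, an $n$-balanced function of size $n\times n$ is constant.

\section{\bf The residual entry}

In this section we study $m\times n$ functions of the form
\begin{equation}\label{block}
\Phi=\W^*\begin{pmatrix}\sigma U&0\\0&\Psi\end{pmatrix}\V^*
=\sigma\,\ov\Omega U\Upsilon^*+\Xi\Psi\Theta^\tr .
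\end{equation}
In such a formula it is always understood that $\V=(\Upsilon\ \ \ov\Theta)$ and
$\W^\tr=(\Omega\ \ \ov\Xi)$ are $r$-balanced with $r\ge1$, that $U$ is a
unitary-valued $r\times r$ function, that $\sigma>0$, and that
$\|\Psi\|_\infty\le\sigma$. The block $\Psi$ is the {\it residual entry}.

We call a unitary-valued $r\times r$ function $U$ {\it full} if
$$
\Ker T_U=\{a\in H^2(\C^r):\ Ua\in H^2_-(\C^r)\}
$$
has rank $r$. This is the unitary-valued case of a condition introduced in
[PT2]. The first theorem follows the usual reduction of [PY1].

\begin{thm}\label{red}
Let $\Phi$ be given by \eqref{block} with $U$ full. Then $\|H_\Phi\|=\sigma$ and
$\Upsilon\Ker T_U\subset E_\Phi$. The best approximations of $\Phi$ are exactly
the functions $\Xi Q\Theta^\tr$ with $Q\in H^\infty(\mm_{m-r,n-r})$ and
$\|\Psi-Q\|_\infty\le\sigma$. Moreover,
\begin{equation}\label{shift}
\begin{aligned}
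t_j(\Phi)&=\sigma,&\A_j(\Phi)&=\A_0(\Phi),&&0\le j<r,\\
t_{r+j}(\Phi)&=t_j(\Psi),\quad&\A_{r+j}(\Phi)&=\Xi\,\A_j(\Psi)\,\Theta^\tr,&&j\ge0.
\end{aligned}
\end{equation}
\end{thm}

\Pf We may take $\sigma=1$, so that $\|\Phi\|_\infty=1$. For $a\in\Ker T_U$ put
$f=\Upsilon a$ and $g=\Phi f=\ov\Omega Ua$. Then $f\in H^2$, $g\in H^2_-$ and
$\|g\|=\|f\|$. Hence $\|H_\Phi\|=1$, $f\in E_\Phi$, and $0$ is a best
approximation.

Let $F$ be any best approximation. Comparing \eqref{max} for $F$ and for $0$, we
get $Ff=0$ and $F^*g=0$. Since $U$ is full, it follows that $F\Upsilon=0$ and
$\Omega^\tr F=0$. Thus $F=\Xi Q\Theta^\tr$ with $Q=\Xi^*F\ov\Theta\in L^\infty$.
By \eqref{co} for $\Xi$, the function $Q\Theta^\tr$ is analytic. So is its
transpose $\Theta Q^\tr$, and \eqref{co} for $\Theta$ gives $Q\in H^\infty$.

For any $Q\in H^\infty$, subtracting $\Xi Q\Theta^\tr$ from \eqref{block}
replaces $\Psi$ by $\Psi-Q$. So $\Xi Q\Theta^\tr$ is a best approximation if and
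only if $\|\Psi-Q\|_\infty\le1$. In that case the singular values of the error
at $\zeta$ are $1$, taken $r$ times, followed by those of $(\Psi-Q)(\zeta)$.
Every best approximation $Q$ of $\Psi$ satisfies $\|\Psi-Q\|_\infty\le1$, and
\eqref{shift} follows. \bl

\medskip
We come to the main step. Under the assumption $\|H_\Phi\|_\e<\|H_\Phi\|$, the
inequality below is Theorem 10.1 of [PT1] for thematic factorizations and
Theorem 5.5 of [AP3] for canonical ones. In those papers it is derived after the
factorization theory has been built. We prove it first and derive the theory
from it.

\begin{thm}\label{key}
Let $\Phi$ be given by \eqref{block} with $U$ full, and let
$k=\dim\Ker T_U<\infty$. Then
$$
s_j(H_\Psi)\le s_{j+k}(H_\Phi),\qquad j\ge0.
$$
In particular, $\|H_\Psi\|_\e\le\|H_\Phi\|_\e$.
\end{thm}

The proof uses a matrix form of Coburn's lemma [Cb], which we verify afterwards.

\begin{lem}\label{cob}
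If $U$ is full, then $UH^2(\C^r)+H^2_-(\C^r)$ is dense in $L^2(\C^r)$.
Equivalently, $T_U$ has dense range.
\end{lem}

{\bf Proof of Theorem \ref{key}.} Take $\sigma=1$ and let $0<s<s_j(H_\Psi)$.
Then $s<1$, and we have to show that $s_{j+k}(H_\Phi)>s$. On $H^2\oplus H^2_-$
consider the quadratic form
\begin{align*}
q_\Phi(f,g)&=2\re(\Phi f,g)-s^2\|f\|^2-\|g\|^2\\
&=\|H_\Phi f\|^2-s^2\|f\|^2-\|g-H_\Phi f\|^2 .
\end{align*}
The second expression shows that
\begin{equation}\label{count}
s_i(H_\Phi)>s\iff
q_\Phi\text{ is positive definite on a subspace of dimension }i+1.
\end{equation}
Indeed, in one direction take $g=H_\Phi f$. In the other, project the subspace
to the first coordinate; the projection is injective on it because
$q_\Phi(0,g)\le0$. The form $q_\Psi$ is defined in the same way and has the same
property.

Define an operator
$$
J:H^2(\C^n)\oplus H^2_-(\C^m)\to
L^2(\C^r)\oplus H^2(\C^{n-r})\oplus H^2_-(\C^{m-r})
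$$
and a continuous quadratic form $p$ on its target space by
\begin{gather*}
J(f,g)=\big(U\Upsilon^*f-\Omega^\tr g,\ \Theta^\tr f,\ \Xi^*g\big),\\
p(c,\xi,\eta)=q_\Psi(\xi,\eta)-\|c\|^2.
\end{gather*}
Since $\V$ and $\W$ are unitary-valued, \eqref{block} gives
\begin{gather*}
\|f\|^2=\|\Upsilon^*f\|^2+\|\Theta^\tr f\|^2,\qquad
\|g\|^2=\|\Omega^\tr g\|^2+\|\Xi^*g\|^2,\\
(\Phi f,g)=(U\Upsilon^*f,\Omega^\tr g)+(\Psi\Theta^\tr f,\Xi^*g).
\end{gather*}
Substituting and completing the square, we obtain
\begin{equation}\label{id}
q_\Phi(f,g)=(1-s^2)\|\Upsilon^*f\|^2+p\big(J(f,g)\big).
\end{equation}

The range of $J$ is dense. To see this, note that
\begin{equation}\label{J}
J(\Upsilon a,\ov\Omega b)=(Ua-b,0,0),\qquad a\in H^2(\C^r),\quad b\in H^2_-(\C^r).
\end{equation}
By Lemma \ref{cob}, the closure of the range contains
$L^2(\C^r)\oplus0\oplus0$. It then contains every vector
$(0,\Theta^\tr f,\Xi^*g)$. These vectors are dense in the last two summands,
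because $\Theta$ and $\Xi$ are co-outer.

By \eqref{count} for $\Psi$, there are $j+1$ vectors whose Gram matrix with
respect to $p$ is positive definite. This property survives small perturbations
of the vectors, so we may take them in the range of $J$, say $Jx_0,\dots,Jx_j$.
Consider the vectors
$$
x=\sum_{i=0}^j\lambda_ix_i+(\Upsilon a,\ov\Omega Ua)\in H^2\oplus H^2_-,
\qquad\lambda_i\in\C,\quad a\in\Ker T_U.
$$
By \eqref{J}, $Jx=\sum\lambda_iJx_i$. If some $\lambda_i\ne0$, then \eqref{id}
gives $q_\Phi(x)\ge p(Jx)>0$. If all $\lambda_i$ vanish and $a\ne0$, it gives
$q_\Phi(x)=(1-s^2)\|a\|^2>0$. Hence these vectors form a space of dimension
$j+1+k$ on which $q_\Phi$ is positive definite, and $s_{j+k}(H_\Phi)>s$ by
\eqref{count}. The inequality for essential norms follows on letting
$j\to\infty$. \bl

\medskip
{\bf Proof of Lemma \ref{cob}.} Let $h$ be orthogonal to $UH^2+H^2_-$, so that
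$h\in H^2$ and $U^*h\in H^2_-$. For $a\in\Ker T_U$ consider the scalar function
$$
(Ua)^*h=a^*(U^*h).
$$
The left side lies in $zH^1$ and the right side in $\ov{zH^1}$, so both vanish.
As $U$ is full, the vectors $U(\zeta)a(\zeta)$ span $\C^r$. Hence $h=0$. \bl

\section{\bf Partial canonical factorizations}

{\bf Definition.} A representation \eqref{block} is a {\it partial canonical
factorization of order one} if $U$ is very badly approximable, $\|H_U\|_\e<1$,
and $\|H_\Psi\|<\sigma$.

\begin{thm}\label{step}
Let $\Phi\in L^\infty(\mm_{m,n})$ satisfy $\|H_\Phi\|_\e<\sigma=\|H_\Phi\|$, and
let $r=\rank E_\Phi$. There are $r$-balanced functions $\V$, $\W^\tr$ and a full
function $U$ such that for every best approximation $F$ we have a partial
canonical factorization
$$
\Phi-F=\W^*\begin{pmatrix}\sigma U&0\\0&\Psi\end{pmatrix}\V^*,
$$
in which only $\Psi$ depends on $F$. Exactly $r$ superoptimal singular values of
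$\Phi$ are equal to $\sigma$, and
$$
\|H_\Psi\|=t_r(\Phi)<\sigma,\qquad\|H_\Psi\|_\e\le\|H_\Phi\|_\e.
$$
\end{thm}

\Pf After scaling and subtracting a best approximation we may assume that
$\|\Phi\|_\infty=\sigma=1$. Put $E=E_\Phi$ and $k=\dim E$; then $1\le k<\infty$.
By \eqref{max}, the space $E_*=\{\bar z\,\ov{\Phi f}:f\in E\}$ lies in
$H^2(\C^m)$, the matrix $\Phi(\zeta)$ maps $E(\zeta)$ isometrically onto the
complex conjugate of $E_*(\zeta)$, and $\Phi(\zeta)^*$ maps the latter space
back onto $E(\zeta)$. So $\rank E_*=r$, and $\Phi(\zeta)$ maps the orthogonal
complement of the first space into that of the second. Applying Theorem
\ref{bal} to $E$ and $E_*$, we obtain $\V$ and $\W^\tr$ for which \eqref{block}
holds.

Let $f\in E$ and $a=\Upsilon^*f$. Then $\Upsilon a=f\in H^2$ and
$\ov\Omega Ua=\Phi f\in H^2_-$, so $a\in\Ker T_U$ by \eqref{co}. Thus
$E\subset\Upsilon\Ker T_U$, and $U$ is full. Theorem \ref{red} now shows that
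$E=\Upsilon\Ker T_U$, whence $\dim\Ker T_U=k$. By Theorem \ref{key},
$$
\|H_\Psi\|\le s_k(H_\Phi)<1,\qquad\|H_\Psi\|_\e\le\|H_\Phi\|_\e.
$$
The assertions about the $t_j(\Phi)$ follow from \eqref{shift}. By Theorem
\ref{red}, passing to another best approximation only subtracts an analytic
function from $\Psi$ and keeps its norm at most $1$.

It remains to consider $U$. Theorem \ref{red}, applied to $U$ itself with
$\V=\W=I_r$, shows that $0$ is the only best approximation of $U$. So $U$ is
very badly approximable. Finally, $U=\Omega^\tr\Phi\Upsilon$ with $\Omega$ and
$\Upsilon$ analytic. Hence $H_Ua=\pp_-\Omega^\tr H_\Phi\Upsilon a$ for
$a\in H^2(\C^r)$, and $\|H_U\|_\e\le\|H_\Phi\|_\e<1$. \bl

\begin{cor}\label{full}
A unitary-valued $r\times r$ function $U$ with $\|H_U\|_\e<1$ is very badly
approximable if and only if it is full.
\end{cor}

\Pf Sufficiency was shown at the end of the last proof. If $U$ is very badly
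approximable, then $t_0(U)=\dots=t_{r-1}(U)=1$ and $E_U=\Ker T_U$. By Theorem
\ref{step} this space has rank $r$. \bl

\medskip
Thus Theorem \ref{red} applies to \eqref{block} whenever $U$ is very badly
approximable and $\|H_U\|_\e<1$. This gives the converse of Theorem \ref{step}:
every such $\Phi$ is badly approximable, with
$t_0(\Phi)=\dots=t_{r-1}(\Phi)=\sigma$.

\section{\bf Canonical factorizations and superoptimal approximation}

A {\it partial canonical factorization of order $d$} of $\Phi=\Psi_0$ is a chain
\begin{equation}\label{chain}
\Psi_j=\sigma_j\,\ov{\Omega_j}U_j\Upsilon_j^*+\Xi_j\Psi_{j+1}\Theta_j^\tr,
\qquad0\le j<d,
\end{equation}
of partial canonical factorizations of order one. It is a {\it canonical
factorization} if $\Psi_d=0$. The zero function has the canonical factorization
of order $0$.

Let $U_j$ have size $\rho_j\times\rho_j$. Put $r_0=0$, $r_{j+1}=r_j+\rho_j$, and
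$$
\V_j=\diag\big(I_{r_j},(\Upsilon_j\ \ \ov{\Theta_j})\big),\qquad
\W_j^\tr=\diag\big(I_{r_j},(\Omega_j\ \ \ov{\Xi_j})\big).
$$
Successive substitution turns \eqref{chain} into the product used in [AP3]:
\begin{equation}\label{prod}
\Phi=\W_0^*\cdots\W_{d-1}^*\,
\diag(\sigma_0U_0,\dots,\sigma_{d-1}U_{d-1},\Psi_d)\,
\V_{d-1}^*\cdots\V_0^*.
\end{equation}
Here $\|\Psi_d\|_\infty\le\sigma_{d-1}$ and $\|H_{\Psi_d}\|<\sigma_{d-1}$. Also
$\sigma_0>\dots>\sigma_{d-1}>0$, since $\sigma_j=\|H_{\Psi_j}\|$. Conversely, a
product \eqref{prod} with factors of the same kind that satisfies these
inequalities defines a chain \eqref{chain}, because $\|\Psi_j\|_\infty=\sigma_j$
for $j<d$. So the two descriptions agree.

\begin{thm}\label{exist}
Let $\Phi\in L^\infty(\mm_{m,n})$.

{\rm(i)} Let $\sigma_0>\dots>\sigma_{d-1}$ be the $d$ largest distinct
superoptimal singular values of $\Phi$, with multiplicities
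$\rho_0,\dots,\rho_{d-1}$, and suppose that $\|H_\Phi\|_\e<\sigma_{d-1}$. Then
$\A_{r_d-1}(\Phi)$ is nonempty, and for each $F$ in this set $\Phi-F$ has a
partial canonical factorization of order $d$ with these $\sigma_j$ and $\rho_j$.

{\rm(ii)} If $\Phi$ is admissible, then it has exactly one superoptimal
approximation $F$, and $\Phi-F$ has a canonical factorization.
\end{thm}

\Pf If $H_\Phi=0$, then (i) is vacuous and (ii) holds with $F=\Phi$. Otherwise
$\|H_\Phi\|_\e<\|H_\Phi\|$ in both parts. Subtracting a best approximation, we
may assume that $\Phi$ is factored as in Theorem \ref{step}. Then
$\|H_\Psi\|_\e\le\|H_\Phi\|_\e$ and \eqref{shift} holds.

(i) For $d=1$ this is Theorem \ref{step} together with the first line of
\eqref{shift}. For $d>1$ the function $\Psi$ satisfies the hypothesis with
$\sigma_1,\dots,\sigma_{d-1}$. The elements of $\A_{r_d-1}(\Phi)$ are the
functions $F=\Xi Q\Theta^\tr$ with $Q\in\A_{r_d-\rho_0-1}(\Psi)$, and the
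residual entry of $\Phi-F$ is $\Psi-Q$. Induction on $d$ finishes the argument.

(ii) The function $\Psi$ is admissible. By induction on $\min\{m,n\}$, it has a
unique superoptimal approximation $Q$, and $\Psi-Q$ has a canonical
factorization. By \eqref{shift}, $F=\Xi Q\Theta^\tr$ is the unique superoptimal
approximation of $\Phi$. Since the residual entry of $\Phi-F$ is $\Psi-Q$, we
get a canonical factorization of $\Phi-F$. \bl

\medskip
The converse requires no assumption on $\|H_\Phi\|_\e$.

\begin{thm}\label{conv}
If $\Phi$ has a partial canonical factorization \eqref{prod}, then
$0\in\A_{r_d-1}(\Phi)$ and $t_i(\Phi)=\sigma_j$ for $r_j\le i<r_{j+1}$,
$0\le j<d$. If the factorization is canonical, then $t_i(\Phi)=0$ for
$i\ge r_d$, and $0$ is the unique superoptimal approximation of $\Phi$. In
particular, $\Phi$ is then very badly approximable.
\end{thm}

\Pf Each $U_j$ is full by Corollary \ref{full}, so \eqref{shift} holds for each
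equality in \eqref{chain}. Apply it for $j=d-1,\dots,0$ in turn. In the
canonical case start from $t_i(\Psi_d)=0$ and $\A_i(\Psi_d)=\{0\}$ for all
$i\ge0$. \bl

\section{\bf Invariance of the factors}

\begin{thm}\label{uniq}
Consider two canonical factorizations of $\Phi$, or two partial canonical
factorizations of $\Phi$ of equal order, and mark the entries of the second by
$\circ$. Then they have the same $d$, $\sigma_j$ and $\rho_j$. There are
constant unitary matrices $A_j$, $B_j$, $C_j$, $D_j$, with $C_0=I_n$ and
$D_0=I_m$, such that for $0\le j<d$
\begin{align*}
\Upsilon_j^\circ&=C_j^\tr\Upsilon_jA_j,&
\Theta_j^\circ&=C_j^*\Theta_jC_{j+1},\\
\Omega_j^\circ&=D_j^\tr\Omega_jB_j,&
\Xi_j^\circ&=D_j^*\Xi_jD_{j+1},\\
U_j^\circ&=B_j^\tr U_jA_j,&
\Psi_{j+1}^\circ&=D_{j+1}^*\Psi_{j+1}\ov{C_{j+1}}.
\end{align*}
\end{thm}

\Pf First let \eqref{block} be a partial canonical factorization of order one.
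Then $\sigma=\|\Phi\|_\infty$. We claim that
\begin{equation}\label{range}
\Range\Upsilon(\zeta)=E_\Phi(\zeta).
\end{equation}
The inclusion $\subset$ holds because $U$ is full and
$\Upsilon\Ker T_U\subset E_\Phi$. For the other, use \eqref{NP} to choose
$Q\in H^\infty$ with $\|\Psi-Q\|_\infty<\sigma$. Then $F=\Xi Q\Theta^\tr$ is a
best approximation, and $(\Phi-F)(\zeta)$ attains its norm only on
$\Range\Upsilon(\zeta)$. By \eqref{max}, this space contains $E_\Phi(\zeta)$.

By \eqref{range}, the range of $\ov\Omega(\zeta)$ is $\Phi(\zeta)E_\Phi(\zeta)$.
The ranges of $\ov\Theta(\zeta)$ and $\Xi(\zeta)$ are the orthogonal complements
of those of $\Upsilon(\zeta)$ and $\ov\Omega(\zeta)$. So all four ranges depend
only on $\Phi$. By Theorem \ref{bal}(ii), $\Phi$ determines $r$, and it
determines $\Upsilon$, $\Theta$, $\Omega$, $\Xi$ up to constant unitary right
factors. Since $\sigma U=\Omega^\tr\Phi\Upsilon$ and $\Psi=\Xi^*\Phi\ov\Theta$,
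the six formulas hold for $j=0$.

Now suppose that $\Psi_j^\circ=D_j^*\Psi_j\ov{C_j}$. Then \eqref{chain} gives
$$
\Psi_j^\circ=\sigma_j\,\ov{D_j^\tr\Omega_j}\;U_j\,(C_j^\tr\Upsilon_j)^*
+(D_j^*\Xi_j)\,\Psi_{j+1}\,(C_j^*\Theta_j)^\tr .
$$
This is a partial canonical factorization of order one, because a constant
unitary left factor keeps a function balanced. Comparing it with the given
factorization of $\Psi_j^\circ$, we obtain $\sigma_j^\circ=\sigma_j$,
$\rho_j^\circ=\rho_j$ and the six formulas for this $j$. Finally, by Theorem
\ref{conv} the order of a canonical factorization is the number of distinct
nonzero $t_i(\Phi)$. \bl

\medskip
In [AP3] the functions $\Upsilon$ and $\Omega$ are defined through the invariant
subspaces generated by maximizing vectors, and the number $k$ in Theorem
\ref{key} appears as $\ind T_U$. Neither description was needed above, but both
are easy to recover.

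\begin{thm}\label{gen}
Let \eqref{block} be a partial canonical factorization of order one. Then $T_U$
is surjective and $\ind T_U=\dim\Ker T_U<\infty$. The smallest closed
$z$-invariant subspaces containing $E_\Phi$ and $E_{\Phi^\tr}$ are
$\Upsilon H^2(\C^r)$ and $\Omega H^2(\C^r)$, respectively.
\end{thm}

\Pf We have $\|T_Ua\|^2=\|a\|^2-\|H_Ua\|^2$ and $\|H_U\|_\e<1$. So $T_U$ has
finite-dimensional kernel and closed range. By Lemma \ref{cob} it is surjective.

Write the invariant subspace generated by $\Ker T_U$ as $GH^2$ with $G$ inner.
As $U$ is full, $G$ is square. The function $UG$ is also full, since
$\Ker T_{UG}=G^*\Ker T_U$. By Lemma \ref{cob}, $T_U(GH^2)$ is dense in
$H^2(\C^r)$. If $h\in H^2(\C^r)$ is orthogonal to $GH^2$, then
$h\perp\Ker T_U$, so $h=T_U^*y$ for some $y\in H^2(\C^r)$. This $y$ is
orthogonal to $T_U(GH^2)$, whence $y=0$ and $h=0$. Thus $\Ker T_U$ generates
$H^2(\C^r)$.

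By Theorem \ref{red}, \eqref{range} and Theorem \ref{bal}(ii),
$$
\Upsilon\Ker T_U\subset E_\Phi\subset\Upsilon H^2(\C^r),
$$
and so $E_\Phi$ generates $\Upsilon H^2(\C^r)$. For $\Omega$, apply this to
$\Phi^\tr=\sigma\ov\Upsilon U^\tr\Omega^*+\Theta\Psi^\tr\Xi^\tr$. This is again
a partial canonical factorization. Indeed, transposition preserves analyticity
and the singular values of matrices. It also preserves the norm and the
essential norm of Hankel operators, because
$H_{\Phi^\tr}(\bar z\bar g)=\bar z\,\ov{H_\Phi^*g}$ for every bounded symbol
$\Phi$ and every $g\in H^2_-$. \bl

\end{document}
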